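\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\eop{{ \vrule height7pt width7pt depth0pt}\par\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Extremal Polynomial Growth by the Maximum Principle
and Optimal Prediction Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a complex polynomial of degree at most $n$,
bounded by $1$ on $[-1,1]$, satisfies the sharp inequality
$|p(ai)|\le\sqrt{a^2+1}\,(|a|+\sqrt{a^2+1})^{n-1}$. The inequality comes from
the maximum modulus principle and its sharpness from the parallelogram law.
Neither step involves extreme points, interpolation or an optimality criterion.
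We also give a brief proof of the theorem of Bos, Levenberg and Ortega-Cerd\`a
that extremal growth is equivalent to optimal prediction, and then recover their
optimal measure by counting points.
\end{abstract}

\section{Introduction}

This note concerns two extremal problems on the space $\C_n[z]$ of complex
polynomials of degree at most $n\ge1$ in $z\in\C^d$. Fix a compact set
$K\subset\C^d$ on which no non-zero polynomial vanishes identically, and a point
$z_0\notin K$. The first problem asks for
\[
M:=\max\{|p(z_0)|\,:\,p\in\C_n[z],\ \|p\|_K\le1\}.
\]
A maximizer $P$ is a polynomial of {\it extremal growth} at $z_0$. We call it
{\it normalized} if $P(z_0)=M$.

\medskip
The second problem comes from polynomial regression. For a probability measure
$\mu$ on $K$, write $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the
inner product and norm of $L^2(\mu)$. Let $K_n^\mu(z_0,z_0)$ be the least
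constant such that
\begin{equation}\label{Var}
|p(z_0)|^2\le K_n^\mu(z_0,z_0)\,\|p\|_\mu^2,\qquad p\in\C_n[z],
\end{equation}
or $+\infty$ if there is none. Up to a fixed factor, this is the variance of the
least squares prediction at $z_0$ from observations distributed according to
$\mu$. A measure that minimizes it is an {\it optimal prediction measure}.

Call $\mu$ {\it non-degenerate} if its Gram matrix on $\C_n[z]$ is invertible.
There is then a $\mu$-orthonormal basis $\{q_k\}$, and the constant in
(\ref{Var}) is the value at $z=z_0$ of the reproducing kernel
$K_n^\mu(z_0,z)=\sum_k\overline{q_k(z_0)}q_k(z)$. The polynomial
$P_n^{\mu,z_0}:=K_n^\mu(z_0,\cdot)/\sqrt{K_n^\mu(z_0,z_0)}$ satisfies
\begin{equation}\label{Rep}
\|P_n^{\mu,z_0}\|_\mu=1,\qquad
p(z_0)=\sqrt{K_n^\mu(z_0,z_0)}\;\langle p,P_n^{\mu,z_0}\rangle_\mu,
\quad p\in\C_n[z].
\end{equation}

\medskip
Hoel and Levine \cite{HL} found the optimal measure for $K=[-1,1]$ and real
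$z_0$. Bos, Levenberg and Ortega-Cerd\`a \cite[Theorem 2.2]{BLO} proved that the
two problems are equivalent in general. For $K=[-1,1]$ and $z_0=ai$,
$0\ne a\in\R$, they went on to determine the extremal polynomial, the optimal
measure and the value
\begin{equation}\label{Value}
M=\sqrt{a^2+1}\,\bigl(|a|+\sqrt{a^2+1}\bigr)^{n-1};
\end{equation}
see \cite[Propositions 4.8 and 4.9]{BLO}. As recorded in \cite{CSZ}, the growth
problem for the interval had been solved earlier, at imaginary points by Freund
and Ruscheweyh \cite{FR} and at general points by Yuditskii \cite{Y}. Freund
\cite{F} treats weighted versions, and Peherstorfer \cite{P} gives asymptotics.

The standard way to prove that a candidate is extremal is to locate the points
where its modulus is largest and to check a condition on its arguments there.
In \cite{BLO} this takes two inductions, a Pell identity, an interlacing lemma,
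and a computation of the complex signs of the candidate and of the Lagrange
polynomials, separately at endpoints and interior points. None of these steps
is needed here. We bound $|p(ai)|$ directly, for every $p$, so that the candidate
has only to be bounded on $[-1,1]$ and evaluated at $ai$. The existence of the
$n+1$ nodes, and the signs there, then come out as consequences.

The individual tools are classical, and their sources are indicated where they
are used. What is offered as new is the direct argument of
Section~\ref{Upper} for this problem, and the resulting order of deduction. We
have not had the full texts of \cite{FR,F,Y,P}, so our step-by-step comparison is
with \cite{BLO} only.

Section~\ref{Equiv} proves the equivalence theorem, and Section~\ref{Interval}
shows how, on the interval, the extremal polynomial determines the measure.
Section~\ref{Imag} treats imaginary points. Its proof of (\ref{Value}) uses
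nothing from Sections~\ref{Equiv} and~\ref{Interval}.

\section{The Equivalence of the Two Problems}\label{Equiv}

A single separation argument replaces both the minimax theorem and the
differentiation of inverse Gram matrices used in \cite{BLO}. It is the complex
form of an argument of Elfving \cite{E}. For the closely related extremal
signatures of Rivlin and Shapiro \cite{RS}, and their connection with optimal
prediction measures, see Rubin \cite[Section 2]{R}.

\begin{Lemma}\label{Dual}
Optimal prediction measures exist, and the minimum of $K_n^\mu(z_0,z_0)$ is
$M^2$. If $\mu$ is optimal and $P$ has extremal growth, then $|P|=1$ on the
support of $\mu$.
\end{Lemma}
\noindent{\bf Proof.} Taking $p=P$ in (\ref{Var}) gives
$K_n^\mu(z_0,z_0)\ge M^2$ for every $\mu$. Equality forces $\|P\|_\mu=1$, and so
$|P|=1$ on the support of $\mu$.

To attain equality, let ${\bf p}(z)$ be the vector of values at $z$ of a basis of
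$\C_n[z]$. The convex hull of $\{\lambda{\bf p}(x):x\in K,\ |\lambda|=1\}$ is
compact. It contains ${\bf p}(z_0)/M$, since a separating hyperplane would give a
$p\in\C_n[z]$ with ${\rm Re}\,p(z_0)/M>\|p\|_K$. Hence
\[
p(z_0)=M\sum_j c_j\lambda_jp(x_j),\qquad p\in\C_n[z],
\]
for finitely many $x_j\in K$, $|\lambda_j|=1$ and $c_j>0$ with $\sum_jc_j=1$. By
the Cauchy--Schwarz inequality, $\mu=\sum_jc_j\delta_{x_j}$ has
$K_n^\mu(z_0,z_0)\le M^2$. \eop

\begin{Theorem}\label{EquivThm} {\rm (Bos--Levenberg--Ortega-Cerd\`a)}
Let $\mu$ be non-degenerate, so that $P_n^{\mu,z_0}$ is defined. The following
are equivalent:
\begin{itemize}
\item[\rm(i)] $\mu$ is an optimal prediction measure;
\item[\rm(ii)] $P_n^{\mu,z_0}$ has extremal growth at $z_0$;
\item[\rm(iii)] $\|P_n^{\mu,z_0}\|_K\le1$.
\end{itemize}
When they hold, $P_n^{\mu,z_0}$ is the only normalized polynomial of extremal
growth.
\end{Theorem}
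\noindent{\bf Proof.} Assume (i), and let $P$ be any normalized polynomial of
extremal growth. By (\ref{Rep}) and Lemma~\ref{Dual},
$\langle P,P_n^{\mu,z_0}\rangle_\mu=1$. Therefore
\[
\|P-P_n^{\mu,z_0}\|_\mu^2=\|P\|_\mu^2-1\le0,
\]
and $P=P_n^{\mu,z_0}$. This proves (ii) and the uniqueness. By definition (ii)
implies (iii). Finally, (iii) gives
$K_n^\mu(z_0,z_0)=P_n^{\mu,z_0}(z_0)^2\le M^2$, which is (i). \eop

\section{An Arbitrary Point Outside $[-1,1]$}\label{Interval}

From here on $K=[-1,1]\subset\C$. The weights in the next lemma are those of Hoel
and Levine \cite{HL}. For the count of support points, compare
\cite[Section 3]{BLO} and \cite[Section 2]{CLW}.

\begin{Lemma}\label{Count}
Let $P$ be a normalized polynomial of extremal growth at
$z_0\in\C\setminus[-1,1]$. Then $Z:=\{x\in[-1,1]:|P(x)|=1\}$ consists of exactly
$n+1$ points $x_0<\cdots<x_n$. If $\ell_0,\dots,\ell_n$ are their fundamental
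Lagrange polynomials, the unique optimal prediction measure is
\begin{equation}\label{Weights}
\mu_0=\frac1M\sum_{k=0}^n|\ell_k(z_0)|\,\delta_{x_k}.
\end{equation}
Moreover, $P=P_n^{\mu_0,z_0}$ and $P(x_k)=\overline{\ell_k(z_0)}/|\ell_k(z_0)|$.
\end{Lemma}
\noindent{\bf Proof.} The polynomials $(\alpha(1-z)+\beta(1+z))/2$ with
$|\alpha|=|\beta|=1$ show that $M\ge(|1-z_0|+|1+z_0|)/2>1$, so $P$ is not
constant. Thus $1-|P(x)|^2$ is a non-zero real polynomial of degree at most $2n$
whose zeros in $(-1,1)$ are multiple. It follows that $Z$ has at most $n+1$
points.

Let $\mu$ be any optimal measure. Its support lies in $Z$, by Lemma~\ref{Dual}.
The support has at least $n+1$ points, for otherwise some $p\in\C_n[z]$ would
vanish on it but not at $z_0$, contrary to (\ref{Var}). So the support is $Z$, it
has $n+1$ points, and $\mu$ is non-degenerate. Theorem~\ref{EquivThm} gives
$P=P_n^{\mu,z_0}$, and (\ref{Rep}) with $p=\ell_k$ reads
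\[
\ell_k(z_0)=M\,\mu(\{x_k\})\,\overline{P(x_k)}.
\]
Comparing moduli and arguments completes the proof. \eop

\section{A Point on the Imaginary Axis}\label{Imag}

Let $z_0=ai$. The reflection $z\mapsto-z$ allows us to take $a>0$. Put
\[
s:=\sqrt{a^2+1},\qquad \rho:=s+a>1,\qquad\hbox{so that}\quad\rho^{-1}=s-a.
\]
Throughout, $z=(w+w^{-1})/2$. Thus $w=e^{i\theta}$ corresponds to
$x=\cos\theta\in[-1,1]$, and $w=i\rho$ corresponds to $z=ai$.

\subsection{The Upper Bound}\label{Upper}

We compare with the function
\[
E(w):=\tfrac12\bigl(\rho w^n+\rho^{-1}w^{n-2}\bigr).
\]
It has no zeros in $|w|\ge1$ and has a pole of order $n$ at infinity. Since
$E(e^{i\theta})=e^{i(n-1)\theta}(s\cos\theta+ia\sin\theta)$ and
$\rho^2-\rho^{-2}=4as$, we have
\begin{equation}\label{Efacts}
|E(e^{i\theta})|=\sqrt{x^2+a^2},\qquad |E(i\rho)|=2as\rho^{n-1}.
\end{equation}

\begin{Proposition}\label{Bound}
If $p\in\C_n[z]$ and $\|p\|_{[-1,1]}\le1$, then $|p(ai)|\le s\rho^{n-1}$.
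\end{Proposition}
\noindent{\bf Proof.} After multiplying $p$ by a constant of modulus one, we may
suppose that its coefficient of $z^n$ is real. The terms in $z^{n+1}$ then cancel
in
\[
h(z):=(a-iz)\,p(z)+(a+iz)\,\overline{p(\bar z)}.
\]
So $h$ is a real polynomial of degree at most $n$, with
\[
h(ai)=2a\,p(ai),\qquad |h(x)|\le2\sqrt{x^2+a^2}\quad\hbox{for }x\in[-1,1].
\]
Let $\sigma_k(z)$ be the sum of the $k$th powers of the two roots $t$ of
\[
t^2-h(z)\,t+(z^2+a^2)=0.
\]
It is a polynomial of degree at most $nk$, because $\sigma_0=2$, $\sigma_1=h$ and
$\sigma_{k+1}=h\sigma_k-(z^2+a^2)\sigma_{k-1}$. Hence $\sigma_k(z)/E(w)^k$ is
holomorphic for $|w|\ge1$, infinity included.

For $z=x\in[-1,1]$ the quadratic is real with discriminant at most $0$, so both
roots have modulus $\sqrt{x^2+a^2}$. By (\ref{Efacts}),
$|\sigma_k(z)/E(w)^k|\le2$ on $|w|=1$, and by the maximum modulus principle also
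at $w=i\rho$. There the roots are $0$ and $2a\,p(ai)$, so
\[
|2a\,p(ai)|^k\le2\,(2as\rho^{n-1})^k,\qquad k\ge1.
\]
Take $k$th roots and let $k\to\infty$. \eop

\noindent{\bf Remark.} Dividing by a function of $w$ and applying the maximum
principle is Bernstein's method, and removing a constant by taking powers is a
device usually credited to Landau. Passing to the roots of the quadratic is the
familiar composition with the inverse Joukowski map. The estimate obtained for
the real polynomial $h$ is a weighted relative of the inequality of Duffin and
Schaeffer \cite{DS}. Square root weights also enter the growth problem in
\cite{P}, there by way of Zolotarev polynomials. \eop

\subsection{The Extremal Polynomial}

For every integer $k$, the Chebyshev polynomials are given by
$T_k(z)=(w^k+w^{-k})/2$ and $U_{k-1}(\cos\theta)=\sin k\theta/\sin\theta$.

\begin{Definition} For $n\ge1$ let
\[
Q_n:=-\frac{\rho T_n+2iT_{n-1}-\rho^{-1}T_{n-2}}{2s},\qquad
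R_{n-1}:=\frac{\rho U_{n-1}+\rho^{-1}U_{n-3}}{2s}.
\]
\end{Definition}
These are the polynomials so named in \cite{BLO}. Indeed, they inherit the
Chebyshev recurrence, and they begin with
\[
Q_1=-\frac{az+i}{s},\quad Q_2=\frac{-\rho z^2-iz+s}{s},\qquad
R_0=\frac as,\quad R_1=\frac{\rho z}{s}.
\]
To the best of our recollection, the expression of the extremal polynomial by
three consecutive $T_k$ goes back to \cite{FR}.

\begin{Theorem}\label{Main}
The polynomial $Q_n$ has extremal growth at $ai$ relative to $[-1,1]$, and
$Q_n(ai)=-i^ns\rho^{n-1}$. In particular, {\rm(\ref{Value})} holds.
\end{Theorem}
\noindent{\bf Proof.} The coefficients $\rho,\,2i,\,-\rho^{-1}$ are those of a
perfect square:
\begin{equation}\label{Square}
Q_n(z)=-\frac{g(w)+g(1/w)}{4s},\qquad g(w):=\rho^{-1}w^{n-2}(\rho w+i)^2.
\end{equation}
For $|w|=1$, the parallelogram law gives
\begin{equation}\label{Par}
|g(w)|+|g(1/w)|=\frac{|\rho w+i|^2+|\rho w-i|^2}{\rho}
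=\frac{2(\rho^2+1)}{\rho}=4s,
\end{equation}
so $\|Q_n\|_{[-1,1]}\le1$. At $w=i\rho$ we have $g(1/w)=0$ and
$g(w)=4i^ns^2\rho^{n-1}$. Thus $Q_n(ai)=-i^ns\rho^{n-1}$, which attains the bound
of Proposition~\ref{Bound}. \eop

\subsection{The Optimal Measure}

\begin{Corollary}
The polynomial $R_{n-1}$ has $n-1$ distinct zeros in $(-1,1)$. The optimal
prediction measure $\mu_0$ for $ai$ is unique. It is supported on these zeros
together with $\pm1$, and has the weights {\rm(\ref{Weights})}. Furthermore,
\[
Q_n=-i^nP_n^{\mu_0,ai},
\]
and every polynomial of extremal growth at $ai$ is a unimodular multiple of
$Q_n$.
\end{Corollary}
\noindent{\bf Proof.} Let $w=e^{i\theta}$. By (\ref{Square}), (\ref{Par}) and the
case of equality in the triangle inequality, $|Q_n(x)|=1$ exactly when
\[
g(w)\,\overline{g(1/w)}=\rho^{-2}w^{2n-4}(\rho^2w^2+1)^2=4E(w)^2
\]
is non-negative, that is, when $E(w)$ is real. By the definitions,
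\[
{\rm Im}\,E(e^{i\theta})=s\sin\theta\;R_{n-1}(\cos\theta).
\]
So for the normalized extremal polynomial $P=-i^{-n}Q_n$, the set $Z$ consists of
$\pm1$ and the zeros of $R_{n-1}$ in $(-1,1)$. All the assertions now follow from
Lemma~\ref{Count} and the uniqueness in Theorem~\ref{EquivThm}. \eop

Formula (\ref{Square}) writes $Q_n$ as a sum of two terms whose moduli add up to
a constant. The same principle is used asymptotically, for Chebyshev polynomials
on arcs, in \cite[Section 3]{BERW}. It also shows why this construction is
confined to the imaginary axis. For a general point $z_0=(\zeta+\zeta^{-1})/2$,
$0<|\zeta|<1$, the counterpart of $g$ is a multiple of $w^{n-2}(w-\zeta)^2$, and
on the unit circle
\[
|w-\zeta|^2+|w^{-1}-\zeta|^2=2(1+|\zeta|^2)-4x\,{\rm Re}\,\zeta .
\]
This is independent of $x$ precisely when $z_0$ is purely imaginary.

\end{document}
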